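\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\II}{\mathbb I}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Quotients of Polish ANR-groups]{Quotient spaces of Polish ANR-groups\\ which are not Hilbert manifolds}
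\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dobrowolski and Toru\'nczyk proved that Polish ANR-groups are Hilbert manifolds. We show that their theorem fails for homogeneous spaces, by constructing a Polish group $G$ and a closed subgroup $H$ such that
\begin{enumerate}
\item $G$ and $H$ are homeomorphic to the Hilbert space $l_2$;
\item the quotient map $G\to G/H$ is a trivial bundle;
\item all points of $G/H$ are $Z$-points and none is a strong $Z$-point;
\item no finite power of $G/H$ is a Hilbert manifold.
\end{enumerate}
Such quotients come in continuum many topological types. This answers both problems of Banakh, Mine, Repov\v s, Sakai and Yagasaki on quotients of ANR-groups, and Banakh's problem on continuously homogeneous ANR's. The examples use torsion at infinitely many primes. We prove that homology over a single field cannot detect a failure of this kind.
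\end{abstract}

\maketitle

\section{Introduction}

Hilbert's fifth problem has a topological form which makes sense in infinite dimensions: does a group structure force a space with good local homotopy properties to be a manifold? For separable complete groups the answer was found by Dobrowolski and Toru\'nczyk \cite{DT}:

\begin{theorem}[Dobrowolski-Toru\'nczyk]\label{t:DT}
Every Polish ANR-group is a Hilbert manifold, and every Polish AR-group is homeomorphic to a Hilbert space.
\end{theorem}

Here an {\em ANR-group} ({\em AR-group}) is a topological group which, as a space, is a metrizable absolute neighborhood retract (absolute retract). Hilbert spaces of finite dimension are allowed.

This paper concerns the same question for homogeneous spaces $G/H$. Some restriction on $H$ is needed, because by a theorem of Ferry \cite{Fer} the Hilbert cube is the quotient of a Polish ANR-group by a closed ANR-subgroup, see \cite[Example~2.4]{BR}. As in \cite{BMRSY}, we call a closed subgroup $H\subset G$ ({\em locally}) {\em topologically complemented} if $G\to G/H$ is a (locally) trivial bundle. The fixed point property prevents the Hilbert cube from being the quotient by such a subgroup.

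Quotients by these subgroups are the building blocks in the work of Banakh, Mine, Repov\v s, Sakai and Yagasaki \cite{BMRSY} on groups homeomorphic to LF-spaces. Their main theorem needs the following hypothesis on the quotients. A point $x$ of a space $X$ is a {\em $Z$-point} if for each open cover $\U$ of $X$ some map $f:X\to X$ which is $\U$-near to the identity omits the value $x$. It is a {\em strong $Z$-point} if one can arrange that $x\notin\overline{f(X)}$. The space $X$ has the {\em $Z$-point property} if its $Z$-points are all strong. Hilbert manifolds have this property, and in an $l_2$-manifold every point is a strong $Z$-point. Two questions were left open in \cite[Problems~1.7 and 1.9]{BMRSY}:

\begin{problem}\label{pr:main}
Suppose that $H$ is a (locally) topologically complemented subgroup of a Polish ANR-group $G$.
\begin{enumerate}
\item Must $G/H$ have the $Z$-point property?
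\item Must $G/H$ be a Hilbert manifold?
\end{enumerate}
\end{problem}

The second question is also Problem~2.5 of Banakh and Repov\v s \cite{BR}, who answered it affirmatively for balanced subgroups $H$. The first one was answered affirmatively for locally unbounded actions in \cite[Proposition~6.4]{BMRSY}. Our main result is that in general both answers are negative.

\begin{theorem}\label{t:main}
For every infinite set $P$ of prime numbers there are a Polish group $G$ and a closed subgroup $H\subset G$ such that, with $X_P=G/H$,
\begin{enumerate}
\item $G$ and $H$ are homeomorphic to $l_2$;
\item $H$ is topologically complemented in $G$, and so $X_P$ is a Polish AR;
\item $X_P$ is not locally compact and all its points are $Z$-points;
\item for $n\ge1$ and $m\ge0$, no point of $X_P^n\times\IR^m$ is a strong $Z$-point, and this space is neither a Hilbert manifold nor a Hilbert cube manifold.
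\end{enumerate}
If $X_P$ and $X_{P'}$ are homeomorphic, then $P$ and $P'$ differ by a finite set. Hence the spaces $X_P$ represent continuum many topological types.
\end{theorem}

Theorem~\ref{t:main} will be proved in Section~\ref{s:main}. It also shows that the quotient of a Polish ANR-group by a closed ANR-subgroup need not be modeled on a Hilbert space or on the Hilbert cube. This was asked in \cite[Problem~2.6]{BR}, see also \cite[Problem~7.4]{HR}.

A space $X$ is {\em continuously homogeneous} if there is a homeomorphism of $X^3$ of the form $(x,y,z)\mapsto(x,y,h_{x,y}(z))$ with $h_{x,y}(x)=y$. These spaces, also known as rectifiable spaces \cite{Usp}, include all topological groups. Banakh asked whether Theorem~\ref{t:DT} extends to them \cite[Problem~7.7]{HR}. A continuous section $s:G/H\to G$ provides the homeomorphisms $h_{x,y}=s(y)s(x)^{-1}$, so we obtain

\begin{corollary}
There are continuum many topological types of continuously homogeneous Polish absolute retracts which are not Hilbert manifolds. None of these spaces is homeomorphic to a topological group.
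\end{corollary}

The closest earlier examples involve no ANR-groups or sections. Bestvina, Bowers, Mogilski and Walsh \cite{BBMW} found a Polish AR which is an $l_2$-manifold off one point, that point being a $Z$-point which is not strong. Anderson, Curtis and van Mill \cite{ACM} constructed a homogeneous Polish AR which is not $l_2$, although its compact sets are $Z$-sets and its square is $l_2$.

To see that a point is not a strong $Z$-point we use singular homology. For $S\subset X$ write $H_*(X|S)=H_*(X,X\setminus S)$, so that an inclusion $S'\subset S$ induces a {\em restriction} $H_*(X|S)\to H_*(X|S')$. Each neighborhood $W$ of a strong $Z$-point of an ANR contains a neighborhood $W'$ for which the restriction vanishes with all coefficients. In $X_P$ there is a neighborhood $W$ such that, whatever $W'$ we take, the restriction is non-zero modulo $p$ for all but finitely many $p\in P$. The next theorem, proved in Section~\ref{s:field}, shows that the prime has to vary.

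\begin{theorem}\label{t:field}
Let $H$ be a locally topologically complemented subgroup of a Polish ANR-group $G$ such that $X=G/H$ is not locally compact, and let $\IF$ be a field. Then each neighborhood $W$ of a point of $X$ contains a neighborhood $W'$ of this point such that the restriction $H_*(X|W;\IF)\to H_*(X|W';\IF)$ is zero.
\end{theorem}

The groups in Theorem~\ref{t:main} come from a general criterion. Let $Q=[-\infty,\infty]^\w$ be the Hilbert cube. Given positive integers $n_0<n_1<\cdots$, denote by $\pr_k$ the projection of $Q$ onto the first $n_k$ coordinates.

\begin{definition}\label{d:coh}
Let $U_k\subset\IR^{n_k}$, $k\in\w$, be bounded open sets and put $\tilde U_k=\pr_k^{-1}(U_k)$. The sequence $(U_k)$ is {\em coherent} if, whenever $k<l$ and two points of $\tilde U_k$ differ only in the first $n_k$ coordinates, either both lie in $\tilde U_l$ or neither does. Its {\em upper limit} is the subspace
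$$X=\{x\in Q: x\in\tilde U_k\text{ for infinitely many }k\}.$$
A {\em contractible base} for $(U_k)$ is a sequence $\A_0\subset\A_1\subset\cdots$ of families of open subsets of $Q$ such that
\begin{enumerate}
\item[(B1)] if $A\in\A_k$, then $A=\pr_k^{-1}(\pr_k(A))$ and the set $U_k\cap\pr_k(A)$ is non-empty and contractible;
\item[(B2)] if $A,A'\in\A_k$ and $A\cap A'\ne\emptyset$, then $A\cap A'\in\A_k$;
\item[(B3)] the family $\A=\bigcup_k\A_k$ contains a neighborhood base in $Q$ at each point of $X$, and some member of $\A$ contains $X$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:crit}
If a coherent sequence has a contractible base and a non-empty upper limit $X$, then $X$ is homeomorphic to the quotient of a Polish group $G$ by a topologically complemented subgroup $H$, where $G$ and $H$ are homeomorphic to $l_2$.
\end{theorem}

Theorem~\ref{t:crit} will be proved in Section~\ref{s:crit}, and applied in Section~\ref{s:moore} to a sequence given by an explicit formula. Several classical ideas enter. Contractible bases are modeled on Toru\'nczyk's criterion for ANR's \cite{Tor78}. The section is obtained by a parametric back-and-forth form of the inductive convergence criterion \cite{AB}. Essential cycles of growing dimension occur in Borsuk's locally contractible compactum which is not an ANR \cite[Ch.~V]{Bor}, and the use of coprime torsion goes back to Pontryagin \cite{Pon}.

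We do not treat locally compact quotients. We also leave open whether the obstruction found here is the only one in the remaining case.

\begin{problem}
In Problem~\ref{pr:main}, assume that $G/H$ is not locally compact and has the $Z$-point property. Is it an $l_2$-manifold?
\end{problem}

\section{Groups acting on upper limits}\label{s:groups}

In this section we describe the finite-dimensional motions from which the group $G$ will be assembled. Until the end of Section~\ref{s:crit} we fix a coherent sequence $(U_k)$ with a contractible base $(\A_k)$ and a non-empty upper limit $X$. Maps are continuous, $\II=[0,1]$, and $d$ is an admissible metric on $Q$ with $\diam Q<1$. A homeomorphism is {\em supported in} a set if it is the identity outside that set.

The group $\Homeo(Q)$ is Polish, with the complete metric
$$\hat d(f,g)=\sup_{x\in Q}d(fx,gx)+\sup_{x\in Q}d(f^{-1}x,g^{-1}x).$$
Let $\Gamma\subset\Homeo(Q)$ be the closed subgroup of those homeomorphisms which map each of the open sets $\Omega_m=\bigcup_{k\ge m}\tilde U_k$ onto itself. It preserves $X=\bigcap_m\Omega_m$.

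Let $D_k$ be the group of $C^\infty$-diffeomorphisms of $\IR^{n_k}$ supported in $U_k$, with the $C^\infty$-topology. Since $U_k$ is bounded, $f\mapsto f-\id$ identifies $D_k$ with an open subset of the separable Fr\'echet space of smooth maps $\IR^{n_k}\to\IR^{n_k}$ vanishing outside $U_k$. So $D_k$ is a Polish ANR-group. It acts on $Q$, and on $\IR^{n_l}$ for $l\ge k$, by changing the first $n_k$ coordinates of the points lying over $U_k$.

By coherence, $D_k$ preserves $U_l$ for all $l\ge k$ and hence normalizes $D_l$. We can therefore form the topological semidirect products
$$G_0=D_0,\qquad G_k=D_k\rtimes G_{k-1}.$$
Each $G_k$ is a Polish ANR-group containing $G_{k-1}$ and $D_k$ as closed subgroups. It acts continuously on $Q$, changes only the first $n_k$ coordinates, and preserves $\tilde U_k$. We use the same symbol for an element of the abstract group $G_\infty=\bigcup_kG_k$ and for the homeomorphism of $Q$ by which it acts.

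\begin{lemma}\label{l:Gamma}
The group $G_\infty$ acts on $Q$ by elements of $\Gamma$.
\end{lemma}

\begin{proof}
Let $f\in D_k$. If $m\le k$, then $f$ is supported in $\tilde U_k\subset\Omega_m$. If $m>k$, then $f$ preserves every $\tilde U_l$ with $l\ge m$. In both cases $f(\Omega_m)=\Omega_m$.
\end{proof}

\begin{lemma}\label{l:lift}
Let $O\subset U_k$ be open and connected, and let $w:Y\times\II\to O$ be a homotopy. There is a map $u:Y\times\II\to D_k$ such that each $u(y,t)$ is supported in $O$,
$$u(y,0)=1,\qquad u(y,t)\,w(y,0)=w(y,t),$$
and $u(y,t)=1$ for all $t$ whenever the path $w(y,\cdot)$ is constant.
\end{lemma}

\begin{proof}
Let $D\subset D_k$ be the subgroup of elements supported in $O$. For $a\in O$ choose a smooth function $\phi$ with compact support in $O$ and $\phi(a)=1$. For $x$ near $a$, the map $v^a_x=\id+\phi(\cdot)(x-a)$ belongs to $D$, depends continuously on $x$, and sends $a$ to $x$. In particular $D$ is transitive on $O$. The map
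$$O\times D\to O\times O,\qquad (x,f)\mapsto(x,f(x)),$$
is a locally trivial bundle: near $(a,b)$ a fiber coordinate is $(v^b_{f(x)})^{-1}fv^a_x$. Its base is metrizable, so by Hurewicz's theorem \cite{Hur} homotopies can be lifted in such a way that constant paths lift to constant paths. Lift the homotopy $(w(y,0),w(y,t))$ starting from $(w(y,0),1)$.
\end{proof}

\section{The group of convergent paths}\label{s:paths}

In this section we define the group $G$. There is no evident reason for $\Gamma$ to be an ANR, so we keep track of the way in which its elements are approached from $G_\infty$.

Let $G$ be the set of functions $\gamma:[0,\infty)\to G_\infty$ such that
\begin{itemize}
\item $\gamma(0)=1$, and $\gamma|[0,k]$ is a continuous path in $G_k$ for every $k\ge1$;
\item the homeomorphisms $\gamma(t)$ converge in $\Gamma$ as $t\to\infty$.
\end{itemize}
The limit is denoted by $\gamma(\infty)$. Under pointwise multiplication $G$ is a closed subgroup of the Polish group
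$$C([0,\infty],\Gamma)\times\prod_{k\ge1}C([0,k],G_k),$$
where the factors carry the compact-open topology. Thus $G$ is a Polish group, and it acts continuously on $X$ by $(\gamma,x)\mapsto\gamma(\infty)x$.

\begin{proposition}\label{p:AR}
The group $G$ is an absolute retract.
\end{proposition}

\begin{proof}
For $T\in[0,\infty]$ put $(\tau_T\gamma)(t)=\gamma(\min\{t,T\})$. Checking each factor of the above product, we see that $\tau:G\times[0,\infty]\to G$ is continuous. Since $\tau_0$ is constant and $\tau_\infty=\id$, the space $G$ is contractible. It remains to show that it is an ANR.

The space $\tau_k(G)$ is homeomorphic to the product over $1\le j\le k$ of the spaces of paths in $G_j$ starting at $1$; the $j$-th coordinate of $\gamma$ is $t\mapsto\gamma(j-1+t)\gamma(j-1)^{-1}$. So $\tau_k(G)$ is an ANR. Consider
$$E=\{(\gamma,T)\in G\times[0,\infty):\tau_T\gamma=\gamma\}.$$
Its open subset $\{T<k\}$ is a retract of $\tau_k(G)\times[0,k)$ under $(\gamma,T)\mapsto(\tau_T\gamma,T)$. Being covered by open ANR's, $E$ is an ANR \cite{Han}.

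Let $\U$ be an open cover of $G$. Each point of $G$ has a neighborhood $V$ and a number $T<\infty$ such that $\tau(V\times[T,\infty])$ lies in a member of $\U$. A partition of unity gives a map $\theta:G\to[0,\infty)$ such that every track $\{\tau_T\gamma:T\ge\theta(\gamma)\}$ lies in a member of $\U$. The map $\gamma\mapsto\tau_{\theta(\gamma)}\gamma$ factors through $E$ and is $\U$-homotopic to the identity. By Hanner's domination theorem \cite{Han}, a separable metrizable space which is $\U$-dominated by an ANR for every open cover $\U$ is an ANR.
\end{proof}

\section{Linked maps}\label{s:linked}

In this section we use the contractible base to move one family of points of $X$ close to another. The parameter space may be infinite-dimensional.

Let $Z$ be a metrizable space and $\delta:Z\to(0,\infty)$ a map. Two maps $a,b:Z\to X$ are {\em $\delta$-linked} if for each $z\in Z$ the points $a(z),b(z)$ lie in a common set $A\in\A$ with $\diam A<\delta(z)$. For a compact interval $J$, a function $g:Z\times J\to G_\infty$ is {\em tame} if each point of $Z$ has a neighborhood $V$ such that $g|V\times J$ is a continuous map into some $G_k$. Tame functions $Z\to G_\infty$ are defined likewise.

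\begin{lemma}\label{l:move}
Let $a,b:Z\to X$ be $\delta$-linked and let $\e:Z\to(0,\infty)$ be a map. There is a tame function $g:Z\times\II\to G_\infty$ such that
\begin{enumerate}
\item $g(z,0)=1$;
\item $g(z,t)$ is supported in a set of diameter $<\delta(z)$;
\item the maps $z\mapsto g(z,1)a(z)$ and $b$ are $\e$-linked.
\end{enumerate}
\end{lemma}

\begin{proof}
There are a locally finite open cover $(Z_i)$ of $Z$, numbers $l_i\in\w$, and sets $B_i\subset A_i$ in $\A_{l_i}$ such that for all $z\in Z_i$
$$a(z)\in A_i\cap\tilde U_{l_i},\quad b(z)\in B_i,\quad \diam A_i<\delta(z),\quad\diam B_i<\e(z).$$
Indeed, these conditions are open in $z$. At a given point they can be met by (B3) and because $a(z)\in\tilde U_l$ for infinitely many $l$.

Let $N$ be the nerve of this cover. A simplex $\pi$ of its barycentric subdivision corresponds to a chain $\sigma_0\subset\dots\subset\sigma_j$ of simplices of $N$, which we regard as sets of indices. Put
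$$Z_\pi=\bigcap_{i\in\sigma_j}Z_i,\quad l_\pi=\max_{i\in\sigma_j}l_i,\quad A_\pi=\bigcap_{i\in\sigma_0}A_i,\quad B_\pi=\bigcap_{i\in\sigma_0}B_i.$$
Then $a(Z_\pi)\subset A_\pi\cap\tilde U_{l_\pi}$ and $b(Z_\pi)\subset B_\pi\subset A_\pi$. By (B2), $A_\pi,B_\pi\in\A_{l_\pi}$. For a face $\pi'$ of $\pi$ we have
$$Z_{\pi'}\supset Z_\pi,\quad l_{\pi'}\le l_\pi,\quad A_{\pi'}\subset A_\pi,\quad B_{\pi'}\subset B_\pi.$$

\begin{claim}
There are maps $g_\pi:Z_\pi\times\pi\times\II\to G_{l_\pi}$ such that $g_\pi$ agrees with $g_{\pi'}$ on $Z_\pi\times\pi'\times\II$ for each face $\pi'$ of $\pi$, every $g_\pi(z,v,t)$ is supported in $A_\pi$, and
$$g_\pi(z,v,0)=1,\qquad g_\pi(z,v,1)a(z)\in B_\pi.$$
\end{claim}

\begin{proof}
We use induction on $\dim\pi$. Write $l=l_\pi$. The maps already defined for proper faces give a map $g':Z_\pi\times\partial\pi\times\II\to G_l$. Extend it over $Z_\pi\times\pi\times\II$ by
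$$g'(z,(1-r)v_0+rv,t)=g'(z,v,rt),\qquad v\in\partial\pi,\ r\in\II,$$
where $v_0$ is the barycenter of $\pi$. If $\pi$ is a vertex, take $g'=1$. The values of $g'$ are supported in $A_\pi$, and $g'(z,v,0)=1$.

By (B1), the sets $O=U_l\cap\pr_l(A_\pi)$ and $O'=U_l\cap\pr_l(B_\pi)\subset O$ are contractible and open in $\IR^{n_l}$, so they are absolute retracts. Since the values of $g'$ preserve both $A_\pi$ and $\tilde U_l$, the formula
$$w_0(z,v)=\pr_l\big(g'(z,v,1)a(z)\big)$$
defines a map $Z_\pi\times\pi\to O$. It sends $Z_\pi\times\partial\pi$ into $O'$. Extend $w_0|Z_\pi\times\partial\pi$ to a map $w_1:Z_\pi\times\pi\to O'$, and join $w_0$ to $w_1$ by a homotopy in $O$ which is stationary on $Z_\pi\times\partial\pi$. Let $u:Z_\pi\times\pi\times\II\to D_l$ be the map given by Lemma~\ref{l:lift} for this homotopy. Its values are supported in $\pr_l^{-1}(O)\subset A_\pi$, and $u=1$ over $\partial\pi$. As $\pr_l^{-1}(O')\subset B_\pi$, the product $g_\pi=ug'$ has the required properties.
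\end{proof}

Take a partition of unity $(\lambda_i)$ with closed supports $\supp\lambda_i\subset Z_i$, and let $\lambda:Z\to N$ be the corresponding map. Put $g(z,t)=g_\pi(z,\lambda(z),t)$, where $\pi$ is the smallest simplex of the subdivision containing $\lambda(z)$. The largest term of its chain is $\{i:\lambda_i(z)>0\}$, so $z\in Z_\pi$. Assertions (1)--(3) hold because $\diam A_\pi<\delta(z)$ and $\diam B_\pi<\e(z)$.

To check tameness, fix $z_0\in Z$ and let $\sigma=\{i:z_0\in\supp\lambda_i\}$. Some neighborhood $V\subset\bigcap_{i\in\sigma}Z_i$ of $z_0$ is mapped by $\lambda$ into the simplex $\sigma$. The finitely many maps $g_\pi$ with $\pi\subset\sigma$ glue to a continuous map of $V\times\sigma\times\II$ into a single group $G_k$.
\end{proof}

\section{Proof of Theorem~\ref{t:crit}}\label{s:crit}

In this section we turn the approximate motions of Lemma~\ref{l:move} into a section of the orbit map.

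\begin{proposition}\label{p:section}
For every $e\in X$ there is a map $s:X\to G$ such that $s(x)(\infty)\,e=x$ for all $x\in X$.
\end{proposition}

\begin{proof}
We move the points $e$ and $x$ towards each other in turn. We construct tame functions $f_n:X\to G_\infty$ for $n\ge-2$, and put
$$a_n(x)=f_n(x)e\ \text{ for even }n,\qquad a_n(x)=f_n(x)x\ \text{ for odd }n.$$
Start with $f_{-2}=f_{-1}=1$ and $\delta_0=1$. By (B3), the maps $a_{-2}$ and $a_{-1}$ are $\delta_0$-linked.

Suppose that $n\ge0$ and that $a_{n-2},a_{n-1}$ are $\delta_n$-linked. Choose a map $\delta_{n+1}:X\to(0,2^{-n}]$ such that
$$\hat d\big(hf_{n-1}(x),f_{n-1}(x)\big)\le2^{-n}$$
whenever $h\in\Homeo(Q)$ moves points by less than $\delta_{n+1}(x)$. Locally in $x$ a constant will do, and a partition of unity gives a global choice. Apply Lemma~\ref{l:move} with $(a,b,\delta,\e)=(a_{n-2},a_{n-1},\delta_n,\delta_{n+1})$ to get a tame function $g_n$, and put $f_n(x)=g_n(x,1)f_{n-2}(x)$. Then $a_{n-1},a_n$ are $\delta_{n+1}$-linked, and the induction continues.

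For $j\in\w$ and $t\in\II$ define
$$\alpha(x,j+t)=g_{2j}(x,t)f_{2j-2}(x),\qquad \beta(x,j+t)=g_{2j+1}(x,t)f_{2j-1}(x).$$
The choice of $\delta_n$ gives $\hat d(g_n(x,t)f_{n-2}(x),f_{n-2}(x))\le2^{1-n}$ for $n\ge1$. Hence $\alpha(x,t)$ and $\beta(x,t)$ converge in $\Gamma$ as $t\to\infty$, uniformly in $x$, and we obtain maps $X\times[0,\infty]\to\Gamma$. Since $d(a_{n-1}(x),a_n(x))<2^{-n}$, we have $\alpha(x,\infty)e=\beta(x,\infty)x$. Thus $\gamma=\beta^{-1}\alpha$ satisfies $\gamma(x,\infty)e=x$. It is continuous as a map $X\times[0,\infty]\to\Gamma$ and tame on each $X\times[0,j]$.

It remains to slow these paths down. By tameness and a partition of unity, there are maps $T_j:X\to(0,\infty)$, $j\in\w$, such that $T_{j+1}\ge T_j+1$ and
$$\gamma(\{x\}\times[0,j+1])\subset G_k\quad\text{whenever }k\ge T_j(x).$$
Let $\theta_x:[0,\infty]\to[0,\infty]$ vanish on $[0,T_0(x)]$, map each $[T_j(x),T_{j+1}(x)]$ affinely and increasingly onto $[j,j+1]$, and fix $\infty$. The function $(x,t)\mapsto\theta_x(t)$ is continuous, and $\theta_x(t)\le t$. Put $s(x)(t)=\gamma(x,\theta_x(t))$.

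For $t\le k$ this element lies in $G_k$. Since $G_k$ is a topological subgroup of every later $G_l$, tameness shows that $(x,t)\mapsto s(x)(t)$ is a continuous map $X\times[0,k]\to G_k$. It is also continuous as a map $X\times[0,\infty]\to\Gamma$. So $s$ is a continuous map into $G$.
\end{proof}

Now fix $e\in X$ and let $H\subset G$ be its stabilizer. The map
$$X\times H\to G,\qquad(x,h)\mapsto s(x)h,$$
is a homeomorphism, and it turns the orbit map $\gamma\mapsto\gamma(\infty)e$ into the projection onto $X$. Therefore $G/H$ is homeomorphic to $X$, and $G\to G/H$ is a trivial bundle. By Proposition~\ref{p:AR}, the space $G$ and its retracts $X$ and $H$ are Polish absolute retracts.

Choose $k\ge1$ with $U_k\ne\emptyset$. The group $H$ contains the space of loops in $D_k$ based at $1$, traversed during $[k-1,k]$, and this space is infinite-dimensional. By Theorem~\ref{t:DT}, both $G$ and $H$ are homeomorphic to $l_2$. This proves Theorem~\ref{t:crit}.

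\section{A coherent sequence built from Moore spaces}\label{s:moore}

In this section we construct the space $X_P$. At the $k$-th step we place a Moore space of order $p_k$ over each point of the previous stage and fill it in over the outer part of that stage. The earlier Moore spaces are invisible modulo $p_k$, which is why a contractible base exists.

Let $p_1,p_2,\dots$ enumerate $P$ without repetitions. For $k\ge1$ choose a compact polyhedron $M_k\subset(-1,1)^7$ which contains $0$ and has the homotopy type of $S^2$ with a $3$-cell attached by a map of degree $p_k$. It is simply connected, and its only non-zero reduced integral homology group is $H_2(M_k)=\IZ/p_k$.

Choose a map $\nu_k:\IR^7\to[0,\infty]$, equal to $0$ on $M_k$ and to $\infty$ outside $(-1,1)^7$, such that the sets
$$\{\nu_k<s\}\quad(1\le s\le\infty)\qquad\text{and}\qquad\{\nu_k\le s\}\quad(1\le s<\infty)$$
deformation retract onto $M_k$. For this, triangulate $\IR^7$ so that $M_k$ is a full subcomplex whose simplicial neighborhood lies in $(-1,1)^7$. Let $\phi:\IR^7\to\II$ be the simplicial map sending the vertices of $M_k$ to $0$ and all others to $1$, and put $\nu_k=\phi/(1-\phi)$.

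Let $n_k=8k+1$. For $k\ge1$ write the points of $\IR^{n_k}$ as $(x,y,t)\in\IR^{n_{k-1}}\times\IR^7\times\IR$. Let $|\cdot|$ be the maximum norm. Define maps $\rho_k:\IR^{n_k}\to[0,\infty]$ by $\rho_0(t)=|t|$ and
$$\rho_k(x,y,t)=\max\Big\{\frac r3,\ |y|,\ |t|,\ \min\Big\{\nu_k(y),\frac1{r-1}\Big\}\Big\},\quad\text{where }r=\max\{1,\rho_{k-1}(x)\}.$$
Here $1/0=\infty$ and $1/\infty=0$. For $1\le s\le\infty$, the inequality $\rho_k(x,y,t)<s$ means that
\begin{equation}\label{e:open}
\rho_{k-1}(x)<3s,\quad |y|,|t|<s,\quad\text{and}\quad\big(\nu_k(y)<s\ \text{ or }\ \rho_{k-1}(x)>1+\tfrac1s\big).
\end{equation}
For $1\le s<\infty$, the inequality $\rho_k(x,y,t)\le s$ means that
\begin{equation}\label{e:closed}
\rho_{k-1}(x)\le3s,\quad |y|,|t|\le s,\quad\text{and}\quad\big(\nu_k(y)\le s\ \text{ or }\ \rho_{k-1}(x)\ge1+\tfrac1s\big).
\end{equation}
In particular the sets $\{\rho_k\le s\}$, $s<\infty$, are compact. Denoting by $x_0$ the first coordinate of a point $x$, put
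$$U_k=\{x\in\IR^{n_k}:\rho_k(x)<1,\ x_0>-1\}.$$
This sequence is coherent, because for $l>k$ the function $\rho_l$ depends on the first $n_k$ coordinates only through $\max\{1,\rho_k\}$. We define $X_P$ to be its upper limit. It contains $e=(0,0,\dots)$, since $\rho_k(0)\le1/3$ for all $k$.

By a {\em cell of level $m$} we mean a set
$$A=\pr_m^{-1}\big(O\times(a,\infty)\big),$$
where $-1\le a<1$ and $O\subset\IR^{n_m-1}$ is a non-empty open convex set with $O\times\{0\}\subset U_m$. (For $m=0$ the set $O$ is a point.) For $l\ge m$ put
$$A^l=O\times(a,\infty)\times\IR^{n_l-n_m}\subset\IR^{n_l}.$$
Note that $x_0>-1$ on $A^l$, and that for $x\in O$ we have $\rho_m(x,t)=\max\{\rho_m(x,0),|t|\}$ with $\rho_m(x,0)<1$. We write $\IF_p=\IZ/p$, and $H^*_c$ stands for \v Cech cohomology with compact supports.

\begin{lemma}\label{l:acyclic}
Let $A$ be a cell of level $m$, let $l\ge m$ and $1\le s<\infty$. If a prime $p$ differs from $p_{m+1},\dots,p_l$, then $H^*_c(A^l\cap\{\rho_l\le s\};\IF_p)=0$.
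\end{lemma}

\begin{proof}
For $l=m$ the set is $O\times(a,s]$, and a product with a half-open interval has trivial cohomology with compact supports. For $l>m$, formula (\ref{e:closed}) shows that the projection
$$A^l\cap\{\rho_l\le s\}\to A^{l-1}\cap\{\rho_{l-1}\le3s\}$$
is a proper surjection, each fiber being $[-s,s]^8$ or $\{\nu_l\le s\}\times[-s,s]$. These fibers are $\IF_p$-acyclic since $p\ne p_l$. By the Vietoris-Begle theorem \cite[\S6.9]{Spa}, applied to the one-point compactifications, the projection induces an isomorphism on $H^*_c(\,\cdot\,;\IF_p)$. Now use induction on $l$.
\end{proof}

\begin{lemma}\label{l:contr}
Let $A$ be a cell of level $m$, let $l\ge m$ and $1\le s\le\infty$. Then the set $A^l\cap\{\rho_l<s\}$ is non-empty and contractible.
\end{lemma}

\begin{proof}
For $l=m$ the set is $O\times(a,s)$. Let $l>m$ and put
\begin{align*}
B&=A^{l-1}\cap\{\rho_{l-1}<3s\},& C&=(-s,s)^7,\\
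K&=A^{l-1}\cap\{\rho_{l-1}\le1+\tfrac1s\},& N&=\{\nu_l<s\}\subset C.
\end{align*}
By induction $B$ is a contractible open subset of $\IR^{n_{l-1}}$, and $K$ is a closed subset of $B$. By (\ref{e:open}), our set equals $Y\times(-s,s)$, where
$$Y=(B\times N)\cup((B\setminus K)\times C).$$

The prime $p_l$ differs from the earlier ones. So duality in the oriented manifold $B$ (see \cite[\S6.9]{Spa}) and Lemma~\ref{l:acyclic} give
$$H_q(B,B\setminus K;\IF_{p_l})\cong H_c^{n_{l-1}-q}(K;\IF_{p_l})=0\quad\text{for all }q.$$
The pair $(B\times C,Y)$ is the product of the pairs $(B,B\setminus K)$ and $(C,N)$. The integral homology of $(C,N)$ is $\IZ/p_l$, concentrated in degree $3$. By the K\"unneth theorem,
$$H_{q+3}(B\times C,Y;\IZ)\cong H_q(B,B\setminus K;\IF_{p_l})=0.$$
Hence $Y$ is acyclic.

The set $B\times N$ is simply connected. For each component $B'$ of $B\setminus K$, the set $B'\times C$ meets it in the connected set $B'\times N$, and $\pi_1(B'\times N)\to\pi_1(B'\times C)$ is onto. By van Kampen's theorem $Y$ is simply connected. Being open in a Euclidean space, $Y$ is contractible by the theorems of Hurewicz and Whitehead.
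\end{proof}

\begin{proposition}\label{p:base}
The families $\A_l$ of all cells of level $\le l$ form a contractible base for $(U_k)$.
\end{proposition}

\begin{proof}
Since $U_l\cap\pr_l(A)=A^l\cap\{\rho_l<1\}$, condition (B1) follows from Lemma~\ref{l:contr}.

Consider two intersecting cells, given by $(O,a)$ at level $m$ and $(O',a')$ at level $m'\ge m$. If $m=m'$, their intersection is the cell given by $(O\cap O',\max\{a,a'\})$. If $m<m'$, it is the cell of level $m'$ given by the convex set $O'\cap(O\times(a,\infty)\times\IR^{n_{m'}-n_m-1})$ and the number $a'$. This proves (B2).

The cell of level $0$ with $a=-1$ contains $X_P$. Let $x\in X_P$. For arbitrarily large $m$ we have $\pr_m(x)=(x',t)\in U_m$, and then $|t|<1$ and $(x',0)\in U_m$. Taking $a=-1$ and a small convex neighborhood $O$ of $x'$, we get cells of arbitrarily small diameter containing $x$. This proves (B3).
\end{proof}

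\section{Proof of Theorem~\ref{t:main}}\label{s:main}

In this section we study the local homology of $X=X_P$ at the point $e=0$. Let $\Pi$ be a set of primes. We call a point of a space $Y$ a {\em $\Pi$-point} if each of its neighborhoods $W$ contains a neighborhood $W'$ such that $H_*(Y|W;\IF_p)\to H_*(Y|W';\IF_p)$ is zero for all $p\in\Pi$ simultaneously.

\begin{lemma}\label{l:strong}
A strong $Z$-point $y$ of an ANR $Y$ is a $\Pi$-point for every $\Pi$.
\end{lemma}

\begin{proof}
Given $W$, choose an open set $V\ni y$ with $\overline V\subset\Int W$. Sufficiently near maps into an ANR are joined by small homotopies. So there is a map $f:Y\to Y$ with $y\notin\overline{f(Y)}$ and a homotopy from the identity to $f$ each of whose tracks lies in $\Int W$ or in $Y\setminus\overline V$. Put $W'=V\setminus\overline{f(Y)}$. The inclusion $(Y,Y\setminus W)\to(Y,Y\setminus W')$ is homotopic to $f$ as a map of pairs, and $f(Y)\subset Y\setminus W'$.
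\end{proof}

Consider the open sets $X_k=\{x\in\IR^{n_k}:\rho_k(x)<\infty,\ x_0>-1\}$. By (\ref{e:open}), $\pr_k(X)\subset X_k$. Since $\rho_{k+1}(x,0,0)=\max\{1,\rho_k(x)\}/3$, a point of $X_k$ followed by zeros lies in $\tilde U_l$ for all large $l$. We thus identify $X_k$ with $X\cap(\IR^{n_k}\times\{0\})$, and $\pr_k:X\to X_k$ becomes a retraction. For $k\ge1$, formula (\ref{e:open}) with $s=\infty$ reads
\begin{equation}\label{e:Xk}
X_k=Y_k\times\IR,\qquad Y_k=(X_{k-1}\times N_k)\cup((X_{k-1}\setminus K_k)\times\IR^7),
\end{equation}
where $N_k=\{\nu_k<\infty\}$ and $K_k=X_{k-1}\cap\{\rho_{k-1}\le1\}$. Put
$$S=\{x\in X:x_0\ge-\tfrac12\},\qquad F_k=\{x\in X:\pr_{k-1}(x)=0\}.$$
The set $S$ is a closed neighborhood of $e$, and every neighborhood of $e$ contains all but finitely many of the closed sets $F_k$.

\begin{lemma}\label{l:essential}
For every $k\ge1$ the restriction $H_*(X|S;\IF_{p_k})\to H_*(X|F_k;\IF_{p_k})$ is non-zero.
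\end{lemma}

\begin{proof}
All coefficients are in $\IF_{p_k}$, and $n=n_{k-1}$. The space $Y_k=Y_k\times\{0\}$ is a retract of $X$ by a retraction preserving the first $n$ coordinates. So it suffices to prove the assertion for the traces of $S$ and $F_k$ on $Y_k$.

Let $E=X_{k-1}\times\IR^7$, and for a closed set $T\subset X_{k-1}$ let $E_T=(X_{k-1}\setminus T)\times\IR^7$. By (\ref{e:Xk}),
$$(E,Y_k\cup E_T)=\big(X_{k-1},X_{k-1}\setminus(K_k\cap T)\big)\times(\IR^7,N_k).$$
The sequence of the triple $(E,Y_k\cup E_T,E_T)$ and excision give a homomorphism
$$\partial_T:H_{n+3}(E,Y_k\cup E_T)\to H_{n+2}(Y_k\cup E_T,E_T)\cong H_{n+2}(Y_k,Y_k\cap E_T),$$
which commutes with restriction to smaller $T$.

Take $T=X_{k-1}\cap\{x_0\ge-1/2\}$. Then $K_k\cap T$ is a compact subset of the oriented $n$-manifold $X_{k-1}$, and it contains $0$. Let $\mu\in H_n(X_{k-1}|K_k\cap T)$ be the orientation class and $\beta$ a generator of $H_3(\IR^7,N_k)\cong\IF_{p_k}$. The class $\partial_T(\mu\times\beta)\in H_{n+2}(Y_k|Y_k\cap S)$ restricts to
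$$\partial_{\{0\}}(\mu_0\times\beta)\in H_{n+2}(Y_k|Y_k\cap F_k),$$
where $\mu_0$ generates $H_n(X_{k-1}|\{0\})$. Here $\mu_0\times\beta\ne0$ by the K\"unneth theorem. Finally, $\partial_{\{0\}}$ is injective, because $H_{n+3}(E,E_{\{0\}})\cong H_{n+3}(X_{k-1}|\{0\})=0$.
\end{proof}

\begin{lemma}\label{l:outside}
If $\Pi$ is the set of primes outside $P$, then $e$ is a $\Pi$-point of $X$.
\end{lemma}

\begin{proof}
Any neighborhood of $e$ contains neighborhoods $W_m\supset W_{m+1}$ of the form $W_j=X\cap\pr_j^{-1}(C_j)$, where $C_j\subset X_j$ is a closed ball centered at $0$. Since $n_m\ne n_{m+1}$, it is enough to show that for each $p\notin P$ the group $H_*(X|W_j;\IF_p)$ is concentrated in degree $n_j$.

Let $s$ be the section from Proposition~\ref{p:section}. The homotopy $(x,t)\mapsto s(x)(t)e$, $t\in[0,\infty]$, is the identity of $X$ for $t=\infty$ and has values in $X_k$ for $t=k$. For large $k$, its part over $[k,\infty]$ keeps a given compact subset of $X\setminus W_j$ outside $W_j$. Hence each class in $H_*(X|W_j;\IF_p)$ comes from $H_*(X_k|X_k\cap W_j;\IF_p)$ for some $k\ge j$.

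By (\ref{e:Xk}), the preimage in $X_i$ of an open set $O\subset X_{i-1}$ has the form $Y\times\IR$, where $(O\times\IR^7,Y)=(O,O\setminus K_i)\times(\IR^7,N_i)$. This pair has trivial homology over $\IF_p$, as $p\ne p_i$. So the projection $X_i\to X_{i-1}$ is an $\IF_p$-homology equivalence over every open set. By the five lemma,
$$H_*(X_k|X_k\cap W_j;\IF_p)\cong H_*(X_j|C_j;\IF_p),$$
and the last group is concentrated in degree $n_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assertions (1) and (2) follow from Proposition~\ref{p:base} and Theorem~\ref{t:crit}. In particular, $X$ is topologically homogeneous.

For $k\ge1$ the last coordinate axis of $\IR^{n_k}$ lies in $X_k\cap F_k$. It is closed in $X\subset\IR^\w$ and is not compact. So $X$ is not locally compact. By \cite[Lemmas~6.1 and 6.2]{BMRSY}, if the quotient of an ANR-group by a locally topologically complemented subgroup is not locally compact, then all its points are $Z$-points. This proves (3).

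Let $Y=X^n\times\IR^m$ and $W=S^n\times[-1,1]^m$. By Lemma~\ref{l:essential} and the K\"unneth theorem, the restriction
$$H_*(Y|W;\IF_{p_k})\to H_*(Y|F_k^n\times\{0\};\IF_{p_k})$$
is a tensor product of non-zero linear maps, and so is non-zero. Given a neighborhood $W'\subset W$ of $(e,\dots,e,0)$, this restriction factors through $H_*(Y|W';\IF_{p_k})$ for all large $k$. Therefore $(e,\dots,e,0)$ is not a $\Pi$-point if $\Pi\cap P$ is infinite. By Lemma~\ref{l:strong} and homogeneity, $Y$ has no strong $Z$-points, so it is not an $l_2$-manifold. Not being locally compact, it is not modeled on a Euclidean space or the Hilbert cube either. This proves (4).

Finally, suppose that $X_P$ and $X_{P'}$ are homeomorphic, and let $\Pi$ be the set of primes outside $P$. By Lemma~\ref{l:outside} and homogeneity, every point of $X_{P'}$ is a $\Pi$-point. By the preceding paragraph, $\Pi\cap P'=P'\setminus P$ is finite. By symmetry, so is $P\setminus P'$.
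\end{proof}

\section{Local homology of quotient spaces over a field}\label{s:field}

In this section we prove Theorem~\ref{t:field}. The idea is to test all homology classes against a single one, using shears of $X\times X$ as in the familiar rotation trick.

Let $X=G/H$ be as in the theorem. All homology has coefficients in $\IF$. By homogeneity it suffices to consider the point $e=H$. The space $X$ is an ANR and $e$ is a $Z$-point, see the proof of Proposition~4.2 and Lemmas~6.1, 6.2 in \cite{BMRSY}. Consequently $H_*(X|\{e\})=0$.

Choose an open neighborhood $V$ of $e$ together with
\begin{itemize}
\item a map $V\to G$, $y\mapsto h_y$, such that $h_ye=y$ and $h_e=1$;
\item a homotopy $c_t:X\to X$, $t\in\II$, such that $c_0=\id$, $c_t(e)=e$ and $c_1(V)=\{e\}$.
\end{itemize}
The first is a local section. The second exists by the local contractibility and the homotopy extension property of ANR's.

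We may assume that the given neighborhood $W$ is closed and lies in $V$. Choose closed neighborhoods $F\subset T\subset W$ of $e$ such that $h_y^{-1}F\subset W$ for all $y\in T$, and such that the closure $C$ of $\bigcup_{t\in\II}c_t(F)$ lies in $\Int T$. Note that $F\subset C$.

If the restriction $H_*(X|T)\to H_*(X|F)$ is zero, we can take $W'=F$. Otherwise fix a class $\zeta\in H_*(X|T)$ with non-zero restriction $\zeta_F\in H_*(X|F)$. By excision and the equality $H_*(V|\{e\})=0$, the class $\zeta$ comes from $H_*(V\setminus\{e\},V\setminus T)$. Hence it comes from $H_*(L,L\setminus T)$ for some compact set $L\subset V\setminus\{e\}$. By compactness, there is a closed neighborhood $W'\subset W$ of $e$ such that
\begin{enumerate}
\item[(i)] $h_yc_t(W')\cap C=\emptyset$ for all $y\in L\setminus\Int T$ and $t\in\II$;
\item[(ii)] $h_y^{-1}e\notin W'$ for all $y\in L$.
\end{enumerate}
Define two homotopies $V\times L\to X\times X$ by
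$$\Phi_t(x,y)=\big(x,\,h_yc_t(x)\big),\qquad\Psi_t(x,y)=\big(h_y^{-1}c_t(h_yx),\,h_yx\big).$$

\begin{claim}
If $\Phi_t(x,y)$ or $\Psi_t(x,y)$ lies in $W'\times F$, then $(x,y)\in W\times T$.
\end{claim}

\begin{proof}
In the first case $x\in W'\subset W$ and $h_yc_t(x)\in F\subset C$, so $y\in T$ by (i). In the second case $h_yx\in F$ and $c_t(h_yx)\in h_y(W')\cap C$. Thus $y\in T$ by (i), applied with the parameter $0$, and then $x\in h_y^{-1}F\subset W$.
\end{proof}

So $\Phi_t$ and $\Psi_t$ are homotopies of maps of pairs
$$(V,V\setminus W)\times(L,L\setminus T)\to(X,X\setminus W')\times(X,X\setminus F).$$
The map $\Phi_1$ is the inclusion, and $\Phi_0=\Psi_0$. The image of $\Psi_1$ misses $W'\times F$: if $h_yx\in F\subset V$, then the first coordinate of $\Psi_1(x,y)$ is $h_y^{-1}e$, which lies outside $W'$ by (ii). Hence the inclusion induces the zero homomorphism in homology.

Let $\xi\in H_*(X|W)\cong H_*(V,V\setminus W)$ be any class and $\xi_{W'}\in H_*(X|W')$ its restriction. We have shown that $\xi_{W'}\times\zeta_F=0$. Since $\zeta_F\ne0$ and $\IF$ is a field, the K\"unneth theorem gives $\xi_{W'}=0$. This proves Theorem~\ref{t:field}.

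\end{document}
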